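\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Note}{Note}
\numberwithin{equation}{section}

\newcommand{\HH}{{\mathbb{H}}^3}
\newcommand{\LH}{{\mathbb{L}}({\mathbb{H}}^3)}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\JJ}{{\mathbb{J}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\PP}{{\mathbb{P}}^1}
\newcommand{\slc}{{\mathfrak{sl}}(2,{\mathbb{C}})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Isometries of the space of oriented geodesics]
{On the isometries of the space of oriented geodesics of hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

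\keywords{Neutral K\"ahler metric, oriented geodesics, isometry group, complex sphere}
\subjclass[2020]{Primary: 53C50; Secondary: 51M10}

\begin{abstract}
We give a short proof of the theorem of Georgiou and Guilfoyle that $\HH$ and its space of oriented geodesics $\LH$, with the neutral K\"ahler metric $\GG$, have the same connected isometry group. The metric $\GG$ is the imaginary part of the quadratic form of a complex 2-sphere, and its Ricci tensor is twice the real part. An isometry must therefore preserve the whole form, and the rest is linear algebra in $\CC^2$. The argument gives the full isometry group. From the same model we obtain their theorems on the complex structure, the curvature and the geodesics of $\LH$.
\end{abstract}

\maketitle

The oriented geodesics of hyperbolic 3-space $\HH$ make up a 4-manifold $\LH$ whose tangent vectors are Jacobi fields. Turning these fields through a right angle gives Hitchin's complex structure $\JJ$ \cite{hitch}.

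Georgiou and Guilfoyle \cite{gg} combined $\JJ$ with the natural symplectic form $\Omega$ to obtain an indefinite metric $\GG$, and established four theorems about this structure. Here we prove all four from the definitions. Our main concern is the third, on the isometry group, whose original proof is by far the longest.

The first identifies the complex surface:

\medskip
\noindent{\bf Theorem 1}:

{\it The two ends of a geodesic define a biholomorphism from $(\LH,\JJ)$ onto the complement of the reflected diagonal in $\PP\times\PP$ (see Definition \ref{d:diag}).}
\medskip

The second concerns the curvature:

\medskip
\noindent{\bf Theorem 2}:

{\it The triple $(\JJ,\Omega,\GG)$ is a K\"ahler structure on all of $\LH$. Its metric has signature $(2,2)$, is locally conformally flat and has zero scalar curvature.}
\medskip

Let $\rho$ be the involution of $\LH$ that reverses the orientation of every geodesic. We prove the main theorem in a slightly stronger form than \cite{gg}, where only the identity component $\Iso_0$ is found:

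\medskip
\noindent{\bf Theorem 3}:

{\it $\Iso(\LH,\GG)=\Iso_0(\HH)\times\{1,\rho\}$, and $\Iso_0(\LH,\GG)=\Iso_0(\HH)$.}
\medskip

The proof in \cite{gg} solves the Killing equations of both spaces, integrates a matrix Riccati equation and computes the resulting action on geodesics. We replace these steps by one trace. The space $\LH$ is the unit sphere of a complex bilinear form $\ip{\cdot}{\cdot}$ on $\CC^3$, and
\[
\GG=\im\ip{\cdot}{\cdot},\qquad\qquad \Ric=2\re\ip{\cdot}{\cdot}.
\]
Thus the Ricci tensor supplies the half of the form that is missing from the metric, and an isometry has to preserve both halves.

The last theorem describes the ruled surfaces in $\HH$ that correspond to geodesics of $\GG$:

\medskip
\noindent{\bf Theorem 4}:

{\it Every geodesic of $\GG$ is an orbit of a 1-parameter group of isometries. The surface swept out in $\HH$ by a non-constant geodesic of $\GG$ is minimal, and it is totally geodesic exactly when that geodesic is null.}
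\medskip

Section 1 describes the tangent space of $\LH$ and the complex sphere. Section 2 contains the two formulae above and the proofs of Theorems 1 and 2. Theorem 3 is proved in section 3 and Theorem 4 in section 4. We assume only the upper half-space model with its M\"obius group \cite{rat} and the elementary theory of the Levi-Civita connection \cite{oneill}.

Much of the picture we use is known. Salvai \cite{salvai} classified the invariant metrics on $\LH$. He showed that half-turns make it a symmetric space, so that its geodesics are orbits. Honda \cite[\S2]{honda} identified $\GG$, up to scale, with the imaginary part of a holomorphic metric induced by the Killing form of $\slc$. Bonsante and El Emam \cite[\S2]{be} (see also \cite{elemam}) realised this holomorphic metric as a complex sphere, and found its connection, geodesics and isometries. Our use of the differential at one point is the same as theirs, but their isometries are assumed to preserve the whole complex form. Anciaux \cite{anciaux} showed that $\GG$ shares its connection, and hence its Ricci tensor, with an Einstein metric (see also \cite{georgiou}). He reproved Theorem 2 by computing the components of the curvature and Weyl tensors.

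Theorem 3 could be assembled from these works, or deduced from Salvai's result and the structure theory of semisimple symmetric spaces, although we do not know of a place where either is done. Our contribution is a direct route from the definition of $\GG$ that needs neither these results nor that theory. Two further devices used below are classical: sections of a light cone are conformally flat, and a surface that is symmetric under the half-turn about each of its rulings is minimal.

\section{The Space $\LH$ as a Complex Sphere}

We take $\HH=\{(z,t)\in\CC\times\RR\;|\;t>0\}$ with metric $g=(|dz|^2+dt^2)/t^2$. Its boundary is $\PP=\CC\cup\{\infty\}$, where $z$ stands for the line in $\CC^2$ through $(z,1)$. The group $\Gamma=\Iso_0(\HH)$ is $PSL(2,\CC)$, acting on the boundary by M\"obius maps.

An oriented geodesic is determined by its past end $p$ and its future end $q$, so
\[
\LH=\{(p,q)\in\PP\times\PP\;|\;p\neq q\},
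\]
and $\Gamma$ acts on this manifold transitively and faithfully. An identity between $\Gamma$-invariant tensors therefore needs checking at only one point. We always use the vertical geodesic
\[
\gamma_0(r)=(0,e^r).
\]
The functions $p$ and $w=1/q$ are coordinates centred at $\gamma_0$. We write $(a,b)\in\CC^2$ for the tangent vector at $\gamma_0$ with $dp=a$ and $dw=b$.

A vector normal to $\gamma_0$ will be recorded by the complex number $dz/t$. This amounts to using an orthonormal frame, which is parallel because it consists of unit normals to two totally geodesic vertical half-planes through $\gamma_0$. For normal fields along $\gamma_0$ we then have $g(Y_1,Y_2)=\re(Y_1\overline{Y}_2)$, the covariant derivative is $Y'=dY/dr$, and the Jacobi equation is $Y''=Y$.

\begin{Def}
Given $X\in T_\gamma\LH$, choose a variation of $\gamma$ through unit speed geodesics with velocity $X$. Let $h(X)$ be the part of the variation field normal to $\gamma$.
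\end{Def}

A change in the parameterisation of the geodesics alters only the tangential part, so $h$ is a well-defined linear map.

\begin{Prop}\label{p:jacobi}
At $\gamma_0$,
\begin{equation}\label{e:jacobi}
h(a,b)=a\,e^{-r}+\bar{b}\,e^{r}.
\end{equation}
In particular, $h$ maps each tangent space isomorphically onto the normal Jacobi fields.
\end{Prop}
\begin{proof}
Consider the two variations of $\gamma_0$, with real parameter $s$,
\[
(sa,\,e^r)\qquad\text{and}\qquad\frac{(s\bar{b},\,e^{-r})}{s^2|b|^2+e^{-2r}}.
\]
The first consists of vertical geodesics and has $(p,w)=(sa,0)$. The second consists of the images of vertical geodesics under inversion in the unit hemisphere, which is an isometry, and has $(p,w)=(0,sb)$. At $s=0$ their variation fields have $dz=a$ and $dz=\bar{b}e^{2r}$. Divide by $t=e^r$ and add.
\end{proof}

\begin{Def}
On the traceless matrices $\slc\cong\CC^3$ put $\ip{V}{W}=\frac12\tr(VW)$. The {\it complex sphere} is
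\[
Q=\{Z\in\slc\;|\;\ip{Z}{Z}=1\}.
\]
\end{Def}

This form is complex bilinear, symmetric, non-degenerate and invariant under conjugation. It satisfies $V^2=\ip{V}{V}I$. The tangent space $T_ZQ$ is the complex plane $\{V\;|\;\ip{V}{Z}=0\}$.

\begin{Prop}\label{p:sphere}
Let $Z(p,q)$ be the matrix that acts as $-1$ on the line $p$ and as $+1$ on the line $q$. Then $Z:\LH\rightarrow Q$ is a diffeomorphism which turns the action of $\Gamma$ into conjugation and $\rho$ into $Z\mapsto-Z$. It takes $\gamma_0$ to $Z_0=\mathrm{diag}(1,-1)$ and the vector $(a,b)$ to
\begin{equation}\label{e:V}
V=2\begin{bmatrix}0&-a\\ b&0\end{bmatrix},\qquad\text{for which}\qquad\ip{V}{V}=-4ab.
\end{equation}
\end{Prop}
\begin{proof}
The elements of $Q$ are the matrices with eigenvalues $1$ and $-1$. Each is determined by its ordered pair of eigenlines, which gives the bijection and the two actions. Near $\gamma_0$ the eigenlines are spanned by $(p,1)$ and $(1,w)$, so
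\[
Z=\frac{1}{1-pw}\begin{bmatrix}1+pw&-2p\\ 2w&-1-pw\end{bmatrix}.
\]
Differentiation at $p=w=0$ gives \eqref{e:V}. Thus the derivative is an isomorphism at $\gamma_0$, and by equivariance it is one everywhere.
\end{proof}

From now on we identify $\LH$ with $Q$.

\section{The K\"ahler Structure and its Curvature}

The following is the definition given in \cite{gg}.

\begin{Def}
For $X\in T_\gamma\LH$, the vector $\JJ X$ is obtained by rotating $h(X)$ through a right angle about $\gamma$. For $Y_j=h(X_j)$ put
\[
\Omega(X_1,X_2)=g(Y_1,Y_2')-g(Y_2,Y_1'),\qquad\qquad\GG(X_1,X_2)=\Omega(\JJ X_1,X_2).
\]
\end{Def}

We orient $\HH$ so that the rotation about $\gamma_0$ is $Y\mapsto iY$. The equation $Y''=Y$ shows that this is again a Jacobi field, and that $\Omega$ does not depend on $r$. All three tensors are $\Gamma$-invariant by construction, and so they are smooth on the whole of $\LH$.

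\begin{Def}\label{d:diag}
The {\it reflected diagonal} $\overline{\Delta}\subset\PP\times\PP$ is the graph $\mu_1=-1/\bar{\mu}_2$ of the antipodal map.
\end{Def}

\begin{Thm}
The map $(\mu_1,\mu_2)=(-p,1/\bar{q})$ is a biholomorphism from $(\LH,\JJ)$ onto $\PP\times\PP-\overline{\Delta}$.
\end{Thm}
\begin{proof}
The map is a diffeomorphism onto this set, because $p=q$ is equivalent to $\mu_1=-1/\bar{\mu}_2$. It pulls back the standard complex structure to the one for which $p$ and $\bar{q}$ are holomorphic. This structure is $\Gamma$-invariant and acts at $\gamma_0$ by $(a,b)\mapsto(ia,-ib)$. By \eqref{e:jacobi}, $\JJ$ acts in the same way, so the two coincide.
\end{proof}

Notice that $\JJ$ differs from multiplication by $i$ on $T_ZQ$, which at $\gamma_0$ is $(a,b)\mapsto(ia,ib)$. Below, ``complex linear'' always refers to the latter.

\begin{Prop}\label{p:metric}
$\GG(V,W)=\im\ip{V}{W}$.
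\end{Prop}
\begin{proof}
Both sides are $\Gamma$-invariant, so we work at $\gamma_0$. There $\GG(X_1,X_2)=g(iY_1,Y_2')+g(iY_2,Y_1')$, which is symmetric. For $X=(a,b)$ and $Y=h(X)$, equation \eqref{e:jacobi} gives
\begin{equation}\label{e:G}
\GG(X,X)=2g(iY,Y')=2\im(\overline{Y}Y')=2\im(\bar{a}\bar{b}-ab)=\im(-4ab).
\end{equation}
Now compare with \eqref{e:V}.
\end{proof}

Hence $\GG$ is induced by the flat metric $\im\ip{\cdot}{\cdot}$ on $\slc\cong\RR^6$. The splitting $\slc=T_ZQ\oplus\CC Z$ is orthogonal for this metric. It follows that $\GG$ is non-degenerate, that the normal space of $Q$ at $Z$ is $\CC Z$, and that the Levi-Civita connection $\nabla$ of $\GG$ is the tangential part of the ordinary derivative $D$.

\begin{Prop}\label{p:ricci}
$\Ric(V,W)=2\re\ip{V}{W}$. Equivalently, the Ricci operator of $\GG$ is multiplication by $2i$.
\end{Prop}
\begin{proof}
Let $U,V,W$ be vector fields on $Q$. Differentiating $\ip{W}{Z}=0$ gives $\ip{D_VW}{Z}=-\ip{V}{W}$, so
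\[
\nabla_VW=D_VW+\ip{V}{W}Z\qquad\text{and}\qquad\nabla_U\nabla_VW=(D_UD_VW)^{\top}+\ip{V}{W}U,
\]
where $\top$ denotes the tangential part. Since $D$ is flat,
\[
R(U,V)W=\ip{V}{W}U-\ip{U}{W}V.
\]
As a function of $U$ this is a complex linear endomorphism of the complex plane $T_ZQ$, with complex trace $2\ip{V}{W}-\ip{V}{W}=\ip{V}{W}$. Its real trace is therefore $2\re\ip{V}{W}$, which equals $\GG(2iV,W)$.
\end{proof}

\begin{Thm}
The triple $(\JJ,\Omega,\GG)$ is K\"ahler. The metric $\GG$ has signature $(2,2)$, is locally conformally flat and has zero scalar curvature.
\end{Thm}
\begin{proof}
By Theorem 1, $\JJ$ is integrable. It preserves $\Omega$, because $Y\mapsto iY$ is orthogonal and commutes with $d/dr$. The half-turn $\sigma(z,t)=(-z,t)$ lies in $\Gamma$ and acts as $-1$ on $T_{\gamma_0}\LH$, so the invariant 3-form $d\Omega$ vanishes. Since $\GG$ is non-degenerate, the triple is K\"ahler.

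The scalar curvature is the real trace of multiplication by $2i$, which is zero.

Finally, use an orthonormal basis for $\ip{\cdot}{\cdot}$ to write $Z=x+iy$ with $x,y\in\RR^3$. Then
\[
|x|^2-|y|^2=1,\qquad x\cdot y=0,\qquad\GG=2\,dx\cdot dy.
\]
Near any given point some component of $x$ is non-zero, say $f=x_3$. Put $x=fu$ and $y=fv$, so that $u_3=1$ and $u\cdot v=0$. We get
\[
\tfrac12\GG=f^2\,du\cdot dv+f\,df\,d(u\cdot v)+(u\cdot v)\,df^2=f^2(du_1dv_1+du_2dv_2).
\]
As $\GG$ is non-degenerate, $u_1,u_2,v_1,v_2$ are local coordinates. In them $\GG$ is a positive multiple of the flat metric of signature $(2,2)$.
\end{proof}

\section{The Isometries of $\GG$}

We need one general fact \cite[Chapter 3]{oneill}: two isometries of a connected pseudo-Riemannian manifold are equal if they have the same value and the same differential at one point. Indeed, isometries commute with the exponential map, so the set on which their values and differentials agree is open as well as closed.

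\begin{Thm}
The isometry group of $\GG$ is $\Gamma\times\{1,\rho\}$, and its identity component is $\Gamma=\Iso_0(\HH)$.
\end{Thm}
\begin{proof}
By Propositions \ref{p:sphere} and \ref{p:metric}, the elements of $\Gamma$ and the map $\rho$ are isometries, and $\rho$ commutes with $\Gamma$.

Conversely, let $\phi$ be an isometry. After composing with an element of $\Gamma$ we may suppose that it fixes $\gamma_0$. Its differential at $\gamma_0$ preserves $\GG$ and $\Ric$. By Propositions \ref{p:metric} and \ref{p:ricci}, the differential is therefore complex linear and preserves the quadratic form $\ip{V}{V}=-4ab$. So it permutes the two lines $a=0$ and $b=0$, and for some $\lambda\in\CC-\{0\}$ it is
\[
(a,b)\mapsto(\lambda a,\,b/\lambda)\qquad\text{or}\qquad(a,b)\mapsto(\lambda b,\,a/\lambda).
\]
Both possibilities are realised by isometries that we already have. The M\"obius map $z\mapsto\lambda z$ acts by $(p,w)\mapsto(\lambda p,w/\lambda)$. The M\"obius map $z\mapsto\lambda/z$, followed by $\rho$, acts by $(p,w)\mapsto(\lambda w,p/\lambda)$. By the fact above, $\phi$ is one of these maps.

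Thus every isometry lies in $\Gamma\cup\rho\Gamma$ and is the restriction of a complex orthogonal map of $\slc$. Since $Q$ spans $\slc$, the determinant of that map is a continuous function on the isometry group. It equals $1$ on the connected group $\Gamma$, and $-1$ on $\rho\Gamma$ because $\rho$ is $-1$ on $\CC^3$. Hence the product is direct and $\Gamma$ is the identity component.
\end{proof}

\begin{Note}
The same proof applies to an isometry between connected open subsets of $\LH$. Applied to local flows, it shows that every Killing vector of $\GG$ comes from $\slc$. If both ends of a geodesic move according to $\dot{z}=-c_1+c_2z-c_3z^2$, then
\[
\dot{\mu}_1=c_1+c_2\mu_1+c_3\mu_1^2,\qquad\qquad\dot{\mu}_2=\bar{c}_3-\bar{c}_2\mu_2+\bar{c}_1\mu_2^2,
\]
and we recover the list of Killing vectors in \cite{gg}.
\end{Note}

\section{Geodesics and Ruled Surfaces}

A curve in $\LH$ sweeps out a ruled surface in $\HH$. As usual, statements about the curvature of this surface refer to the points at which it is immersed.

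\begin{Thm}
Every geodesic $c$ of $\GG$ is an orbit of a 1-parameter subgroup of $\Gamma$. If $c$ is not constant, its ruled surface is minimal, and is totally geodesic exactly when $c$ is null.
\end{Thm}
\begin{proof}
We may suppose that $c(0)=\gamma_0$ and $\dot{c}(0)=(a,b)$. The matrix
\[
A=\begin{bmatrix}0&a\\ b&0\end{bmatrix}
\]
anticommutes with $Z_0$ and satisfies $A^2=ab\,I$. So the orbit
\[
Z(s)=e^{sA}Z_0e^{-sA}=e^{2sA}Z_0
\]
has acceleration $4ab\,Z(s)$, which is normal to $Q$, and it is a geodesic. Its initial velocity $2AZ_0$ is the vector \eqref{e:V}, so this geodesic is $c$.

Now let $(a,b)\neq0$ and $Y=h(a,b)$. The ruled surface is
\[
F(r,s)=e^{sA}\cdot\gamma_0(r).
\]
The isometries $e^{sA}$ translate the parameter $s$, so it is enough to compute at $s=0$. In what follows $\nabla$ is the connection of $\HH$.

The half-turn $\sigma$ has matrix $iZ_0$, so it conjugates $A$ to $-A$. It also fixes $\gamma_0$ pointwise, and hence $\sigma(F(r,s))=F(r,-s)$. At $s=0$ it therefore reverses $F_s$ and fixes $\nabla_sF_s$. This means that $F_s$ is normal to $\gamma_0$, so that $F_s=Y$, and that $\nabla_sF_s$ is tangent to $\gamma_0$. We also have $\nabla_rF_r=0$ and $\nabla_rF_s=Y'$.

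The surface is immersed where $Y\neq0$, which by \eqref{e:jacobi} excludes at most one value of $r$. Its unit normal is $iY/|Y|$. Using \eqref{e:G}, we find that the matrices of its first and second fundamental forms are
\[
\begin{bmatrix}1&0\\ 0&|Y|^2\end{bmatrix}
\qquad\text{and}\qquad
\frac{g(iY,Y')}{|Y|}\begin{bmatrix}0&1\\ 1&0\end{bmatrix}
=\frac{\GG(\dot{c},\dot{c})}{2|Y|}\begin{bmatrix}0&1\\ 1&0\end{bmatrix}.
\]
The mean curvature is zero, and the second fundamental form vanishes exactly when $\GG(\dot{c},\dot{c})=0$.
\end{proof}

By \eqref{e:G}, $Y$ can have a zero only if $c$ is null, so the surface of a non-null geodesic is immersed everywhere. If $c$ is null then $ab$ is real, and a rotation about $\gamma_0$ makes both $a$ and $b$ real. Then $e^{sA}\in SL(2,\RR)$, and the entire surface, including any singular point, lies in the hyperbolic plane $\im z=0$.

\end{document}
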